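\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hI}{\widehat{I}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Skew-products of Collet-Eckmann quadratic polynomials]{Skew-products of Collet-Eckmann quadratic polynomials with arbitrary polynomial coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a quadratic map weakly driven by another quadratic map. Suppose that both are Collet-Eckmann with polynomial recurrence, as is the case for Misiurewicz-Thurston maps and for almost every map without an attracting cycle. We prove that for every non-constant polynomial coupling function and every sufficiently small coupling strength there are two positive Lyapunov exponents almost everywhere. There is also an absolutely continuous invariant probability measure, which is unique when the base is topologically exact. No partial hyperbolicity is assumed.
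\end{abstract}

\maketitle

\section{Introduction}

For $1<c\le2$ let $Q_c(x)=c-x^2$ and $I_c=[c-c^2,c]$. Denote by $\mathcal C$ the set of parameters $c$ for which $Q_c$ is \emph{Collet-Eckmann with polynomial recurrence}: for some $C,\lambda>1$,
\begin{equation}\label{eq:CE}
|(Q_c^n)'(c)|\ge C^{-1}\lambda^n\quad\text{and}\quad |Q_c^n(0)|\ge C^{-1}n^{-C}\qquad(n\ge1).
\end{equation}
This set contains all Misiurewicz-Thurston parameters. By Avila and Moreira \cite{AM}, it also contains Lebesgue almost every $c$ for which $Q_c$ has no attracting cycle. We consider the skew-product
\[
F(x,y)=\big(g(x),\,Q_b(y)+\alpha\varphi(x)\big),\qquad g=Q_a^m,
\]
on $I_a\times\hI_b$, where $\hI_b=[-\sqrt{2b},\sqrt{2b}]$. This rectangle is forward invariant when $b<2$ and $\alpha$ is small.

Viana \cite{V} obtained two positive Lyapunov exponents for a Misiurewicz-Thurston map $Q_b$ driven by a strongly expanding circle map. An absolutely continuous invariant probability measure (a.c.i.p.) for his system was constructed in \cite{A} and shown to be unique in \cite{AV}. Weaker expansion in the base was treated in \cite{BST}, and general analytic coupling in \cite{HS}. Schnellmann \cite{S} replaced the circle map by a high iterate of a Misiurewicz-Thurston map, using coupling functions with singularities.

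Gao and Shen \cite{GS} proved that $F$ has two positive exponents and a unique a.c.i.p. under the following assumptions: $Q_a$ and $Q_b$ are Misiurewicz-Thurston, $Q_a$ is topologically exact, $\varphi$ is a polynomial of odd degree, and $m$ is so large that the base dominates the fibre. They asked whether this holds for a set of pairs $(a,b)$ of positive measure. Gao \cite{G} later treated Benedicks-Carleson maps in the base. We answer the question, and we remove the assumptions on $m$ and on the degree.

\begin{maintheorem}
Let $a,b\in\mathcal C$ with $b<2$, let $m\ge1$, and let $\varphi$ be a non-constant real polynomial. Then for every sufficiently small $\alpha>0$ the map $F$ has two positive Lyapunov exponents at Lebesgue almost every point of $I_a\times\hI_b$. It has finitely many ergodic a.c.i.p.'s, and their basins cover almost all of $I_a\times\hI_b$. If $Q_a$ is topologically exact on $I_a$, then $F$ has exactly one a.c.i.p.
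\end{maintheorem}

\begin{rmk}
The set of pairs $(a,b)$ is optimal up to a null set, since an attracting cycle of either map produces a negative exponent on an open set. Constant $\varphi$ has to be excluded because hyperbolic parameters are dense. Uniqueness can fail without exactness, since $g$ itself may have several a.c.i.p.'s. Nothing is lost by restricting to $\hI_b$: in each fibre $\{x\}\times\R$, all but at most two points either enter $\hI_b$ or escape to infinity.
\end{rmk}

Without domination the images of a horizontal line can be arbitrarily steep, so Viana's admissible curves are not available. We follow only the images of the critical line $y=0$, which we call \emph{critical curves}. A close return of a critical curve to $y=0$ is an event that depends on $x$ alone. When such events are rare, pullbacks of discs in the fibres have low degree.

Section~\ref{sec:early} estimates these returns up to times polynomial in $\log(1/\alpha)$. It develops two ideas of \cite{GS}: the use of the symmetry $x\mapsto-x$, and the comparison of terms near $x=\infty$. Section~\ref{sec:flat} treats all later times, assuming that pullbacks have low degree. There we show that a very flat return would give $b+\alpha\varphi$ an approximate holomorphic square root around a simple zero. Section~\ref{sec:return} closes the argument by an induction on scales in the spirit of \cite{FS}. In Section~\ref{sec:proof} we derive the Main Theorem by estimating preimages of small sets, as is done in dimension one in \cite{NS,BRSS}. Degrees of fibre pullbacks have also been used for complex skew-products over a contracting base, see \cite{JS}.

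Our argument uses that $\varphi$ is a polynomial. We do not know whether the theorem holds for every non-constant real analytic $\varphi$.

\section{Preliminaries}

Put $d=\deg\varphi$, $q=2^m$, $N=\log(1/\alpha)$ and $n_0=\lfloor N/10\rfloor$. From now on $C$ and $c$ denote positive constants that depend only on $a,b,m,\varphi$ and may change from place to place. The parameter $\alpha$ is always chosen last. We write $B(z,r)$ for a complex disc and $[x\pm\rho]$ for $[x-\rho,x+\rho]$.

A cover of a compact subset of $\R$ by open intervals has a subcover of multiplicity at most two. This gives the following \emph{covering principle} for subsets of a fixed bounded interval: if every point of $E'\subset E$ lies in an interval of bounded length in which $E$ has density at most $\theta$, then $|E'|\le C\theta$.

\subsection{Small values of holomorphic functions}

\begin{lem}\label{lem:prop}
Let $U\ne\C$ be a simply connected domain with hyperbolic distance $d_U$. Let $z_0\in U$ and $r=\dist(z_0,\partial U)$. Let $G$ be holomorphic on $U$ with $|G|\le1$. If $|G|\le\varepsilon<1$ on a subset of a diameter of $B(z_0,r/2)$ of length $\theta r$, then
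\[
\log|G(z)|\le\frac{c\,e^{-d_U(z,z_0)}}{\log(4/\theta)}\log\varepsilon\qquad(z\in U).
\]
Consequently, if $G\not\equiv0$ is holomorphic and $\sup_{B(x,2\rho)}|G|\le e^V\sup_{B(x,\rho)}|G|$ with $V\ge1$, then $\{|G|\le\varepsilon\sup_{B(x,\rho)}|G|\}$ has density at most $4\varepsilon^{c/V}$ in $[x\pm\rho]$. This applies to polynomials of degree at most $V$.
\end{lem}

\begin{proof}
The subset has capacity at least $\theta r/4$. So its harmonic measure in $B(z_0,r)$ is at least $c/\log(4/\theta)$ on $B(z_0,r/2)$. The harmonic measure of $B(z_0,r/2)$ in $U$, seen from $z$, is at least $ce^{-d_U(z,z_0)}$. Apply the two-constants theorem twice. For the second statement take $U=B(x,2\rho)$.
\end{proof}

\begin{lem}\label{lem:deg}
Let $H$ be a polynomial and let $\Omega_r$ be the component of $H^{-1}(B(H(z_0),r))$ containing $z_0$. Suppose that $H|_{\Omega_r}$ has degree at most $D$, and let $\varrho=\dist(z_0,\partial\Omega_r)$ be the \emph{inner radius}.
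\begin{enumerate}
\item[(i)] If $t\le16^{-D}$, then $\Omega_{tr}\subset B(z_0,128\,t^{1/D}\varrho)$.
\item[(ii)] If $H$ and $z_0$ are real and $A\subset\R$ is measurable, then $H^{-1}(A)$ has density at most $C(|A|/r)^{c/D}$ in $[z_0\pm\varrho/4]$.
\end{enumerate}
\end{lem}

\begin{proof}
In the Riemann coordinate of $(\Omega_r,z_0)$, the function $(H-H(z_0))/r$ is a Blaschke product with zeros $\zeta_1,\dots,\zeta_k$, $k\le D$. The connected set $\Omega_{tr}$ lies in the lemniscate $\prod|\zeta-\zeta_i|<2^kt$, whose capacity is at most $2t^{1/D}$. So its diameter in this coordinate is at most $8t^{1/D}\le1/2$, and (i) follows from Koebe's theorems.

By (i), $\sup_{B(z_0,\varrho/4)}|H'|\ge C^{-D}r/\varrho$, while $|H'|\le2r/\varrho$ on $B(z_0,\varrho/2)$. By Lemma~\ref{lem:prop}, $\{|H'|\le\varepsilon r/\varrho\}$ has density at most $C\varepsilon^{c/D}$ in $[z_0\pm\varrho/4]$. The rest of $H^{-1}(A)$ in this interval has measure at most $D|A|\varrho/(\varepsilon r)$. Take $\varepsilon=(|A|/r)^{1/2}$, noting that (ii) is trivial unless $\varepsilon\le2^{-D}$.
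\end{proof}

\subsection{The base dynamics}

Let $Q$ be $Q_a$ or $Q_b$. Collet-Eckmann polynomials have exponential shrinking of components \cite{PRS}: there is a small $\delta>0$ such that for connected $W\subset\C$,
\begin{equation}\label{eq:ES}
Q^n(W)\subset B(0,5),\quad\diam Q^n(W)\le3\delta\quad\Longrightarrow\quad\diam W\le Ce^{-cn}.
\end{equation}
In \cite{PRS} this is stated near the Julia set. Here the Fatou set is the basin of infinity, so a bounded number of pullbacks reduces \eqref{eq:ES} to that case.

The map $Q$ has a unique a.c.i.p., which is ergodic and has a finite positive exponent. It is equivalent to Lebesgue measure on a cycle of intervals which almost every orbit in $\hI_b$, respectively $I_a$, enters. The return map to each of these intervals is topologically exact and mixing. See \cite{MS} for these facts.

Let $\mu$ be the a.c.i.p. of $Q_a$. It satisfies $\mu(E)\le C|E|^{1/3}$ \cite{NS}. By \cite[\S4]{BLS}, $Q_a$ has a full-branch induced Markov map on an interval, with bounded distortion and exponential tail of return times. The measure $\mu$ is the projection of the invariant measure $\hat\mu$ of the associated tower.

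\begin{lem}\label{lem:indep}
Given $0<\gamma<1$ and $C_1>1$, there is $C_2$ with the following property for large $L$. Let $U\subset I_a$ be a union of at most $C_1^L$ intervals with $|U|\le\exp(-L^\gamma)$, and let $t_1\ge0$, $t_{j+1}\ge t_j+C_2L$. Then the set of $x$ whose $g$-orbit visits $U$ during each of the time intervals $[t_j,t_j+2L]$, $1\le j\le k$, has $\mu$-measure at most $\exp(-kL^\gamma/4)$.
\end{lem}

\begin{proof}
Work on the tower and allow times in $\frac1m\mathbb Z$. Let $\pi_k$ be the supremum of the measure in question over all choices of the $t_j$, with $\pi_0=1$. Let $\tau$ be the first visit to the base after time $t_1+C_2L/2$.

If $C_2$ is large, then by \eqref{eq:ES} the cylinders of depth $\tau$ have images shorter than $C_1^{-2L}$ during $[t_1,t_1+2L]$. So the cylinders meeting the first event have total measure at most $p=CL\exp(-L^\gamma/3)$. Conditioned on a cylinder, the position at time $\tau$ has law at most $C\hat\mu$. Also $\hat\mu(\tau>t_j)\le Ce^{-cjL}$ for $j\ge2$. Hence
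\[
\pi_k\le Cp\,\pi_{k-1}+\sum_{j=2}^kCe^{-cjL}\pi_{k-j},
\]
and the lemma follows by induction.
\end{proof}

If a pullback under $Q_a$ of $B(\zeta,\delta)$, $\zeta\in I_a$, contains $0$ after $j$ steps and after $j'>j$ steps, then $j'\ge ce^{cj}$ by \eqref{eq:CE} and \eqref{eq:ES}. So all its pullbacks under $g^i$, $i\le n$, have degree at most
\[
D_a=D_a(n)=C\log\log(n+20).
\]

Write $X_i=g^i$. Fix $x\in I_a$ and put $x_i=X_i(x)$. Let $\varrho_i=\varrho_i(x)$ be the inner radius at $x$ for $H=X_i$ and $r=\delta$. Put
\[
\rho_i=\min_{j\le i}\varrho_j,\qquad\Delta_i=B(x,\rho_i).
\]
For $A\ge10$ let
\[
\Sigma_A=\{\re\omega<A,\ 0<\im\omega<\pi\}\cup\{1<\re\omega<A,\ |\im\omega|<A\}.
\]
The critical values of $X_i$ lie in $[-2,2]$. So each inverse branch of $X_i$ on the upper half-plane determines a holomorphic map $\sigma:\Sigma_A\to\C$ with $X_i\circ\sigma=\exp$. We call $\sigma$ a \emph{branch of $X_i$}. Points of $[2,A-1]$ are at hyperbolic distance at most $C\log A$ from $2$ in $\Sigma_A$.

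\begin{lem}\label{lem:base}
The following hold for indices at most $n$, with $D_a=D_a(n)$.
\begin{enumerate}
\item[(i)] There is $c_1>0$ such that $|X_i-x_i|\le Ce^{-c_1(l-i)}$ on $\Delta_l$ for $i\le l$. Moreover $\varrho_i\le C\rho_i$ and $C^{-(l-i)}\le\rho_l/\rho_i\le Ce^{-c(l-i)/D_a}$.
\item[(ii)] Let $G_l$, $0\le l\le k-j$, be holomorphic on $\Delta_l$ with $|G_l|\le\beta C_1^{k-l}$. If $j,V\ge C'D_a$, where $C'$ depends on $C_1$, then on $\Delta_k$ the sum $\sum G_l$ is within $\beta e^{-10j}$ of its Taylor polynomial of degree $V$ at $x$.
\item[(iii)] Let $j_0=j_0(A)=\lceil C(\log A+D_a)\rceil$ with $C$ large, and let $j_0\le l\le i$. Let $\Omega$ be a component of $X_i^{-1}(B(\zeta,\delta))$, $\zeta\in I_a$, that meets $\Delta_l$. Let $\sigma$ be a branch of $X_i$ whose image meets $\Omega$. Then $\Omega\cup\sigma(\Sigma_A)\subset\Delta_{l-j_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
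(i) The first estimate is \eqref{eq:ES}. The Schwarz lemma gives $\rho_{i+1}\ge c\rho_i$. By \eqref{eq:ES}, $\varrho_i\le\rho_{i-C}$ for $i\ge C$, so $\varrho_i\le C\rho_i$. The upper bound for $\rho_l/\rho_i$ is Lemma~\ref{lem:deg}(i), applied to each $X_j$ with $j\le i$.

(ii) By (i) and Cauchy's estimates, the Taylor remainder of $G_l$ on $\Delta_k$ is at most $2\beta C_1^{k-l}e^{-cV(k-l)/D_a}$. Sum over $l$.

(iii) The domain $\Sigma_A$ is covered by $O(A)$ strips, each mapped by $\exp$ into the closed upper or lower half-plane. After $\lceil\log_2A\rceil+1$ inverse iterates each piece lies in the upper or lower half of $B(0,4)$. All further inverse branches are continuous on this half-disc, which is a union of boundedly many convex sets of diameter at most $\delta$. So \eqref{eq:ES} shows that for $j\le l-j_0$ the oscillation of $X_j$ on the connected set $\Delta_l\cup\Omega\cup\sigma(\Sigma_A)$ is at most $A^Ce^{-cj_0}$. By Lemma~\ref{lem:deg}(i) this set lies in $B(x,\varrho_j)$.
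\end{proof}

\subsection{Tubes in the fibres}

Given $x\in I_a$, put $f_i(y)=Q_b(y)+\alpha\varphi(x_i)$ and $f_{s,t}=f_{t-1}\circ\dots\circ f_s$.

\begin{defn}
A \emph{chain} ending at time $n$ is a finite sequence of connected sets $\dots,Z_{n-1},Z_n\subset B(0,4)$ with $\diam Z_n\le2\delta$, such that $f_i(Z_i)$ lies in the $\alpha^{1/3}$-neighbourhood of $Z_{i+1}$. It is a \emph{tube} if $\alpha^{1/3}$ can be replaced by $\alpha^{1/3}e^{-c_1(n-i)}$. It is a \emph{pullback} if $Z_n$ is a disc and each $Z_i$ is a component of $f_i^{-1}(Z_{i+1})$. A time $i<n$ is a \emph{fold} if $Z_i\cap(-Z_i)\ne\emptyset$.
\end{defn}

A pullback is a tube. Its folds are the times $i<n$ with $0\in Z_i$, and if there are $k$ of them its degree is $2^k$.

\begin{lem}\label{lem:tube}
There is $c_2>0$ such that the following hold.
\begin{enumerate}
\item[(i)] For every chain, $\diam Z_i\le Ce^{-c\min(n-i,N)}$.
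\item[(ii)] If $0<t-s\le n_0$, then $|f_{s,t}(0)|\ge c(t-s)^{-C}$.
\item[(iii)] Let $t'<t$ be folds of a pullback, or folds of a tube with $t-t'\le c_2(n-t)$. Then $|f_{t',t}(0)|\le2\diam Z_t+\alpha^{1/3}e^{-c(n-t)}$.
\item[(iv)] If $t+\ell\le n$ and all pullbacks within the time interval $[t,t+\ell]$ have degree at most $D$, then every tube satisfies $\diam Z_t\le Ce^{-c\ell/D}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|Q_b'|\le10$ on $B(0,5)$. So for $j\le n_0$ the set $Q_b^j(Z_{n-j})$ lies within $\alpha^{1/10}$ of $Z_n$, and \eqref{eq:ES} applies. For $j>n_0$, repeat this in blocks of length between $\lfloor n_0/2\rfloor$ and $n_0$. This proves (i). The same comparison and \eqref{eq:CE} prove (ii).

Similarly, if $c_2$ is small and $0\le t-t'\le c_2(n-t)$, then for a tube
\begin{equation}\label{eq:drift}
f_{t',t}(Z_{t'})\ \text{lies within }\alpha^{1/3}e^{-c_1(n-t)/2}\text{ of }Z_t.
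\end{equation}
For a pullback this holds for all $t'\le t$. If $t'$ is a fold, then the closure of $Z_{t'}\cup(-Z_{t'})$ is a symmetric continuum, so it contains $0$ or separates $0$ from $\infty$. Since $f_{t',t}$ is even, the maximum principle gives $|f_{t',t}(0)|\le\sup_{Z_{t'}}|f_{t',t}|$. If $t$ is a fold, then $|y|\le2\diam Z_t$ on $Z_t$. This proves (iii).

For (iv) we may assume that $\ell$ is large. Let $k=\lfloor c_2\ell/2\rfloor$. By (i) and \eqref{eq:drift}, $Z_t$ lies in a pullback of a disc $B(y_{t+k},\delta)$ along an orbit $(y_i)$. We use the telescope argument of \cite{PR}. By (i) there is a constant $n_1$ such that the pullback of $B(y_i,\delta)$ by $n_1$ steps lies in $B(y_{i-n_1},\delta/2)$. The pullbacks to time $t$ of $B(y_i,\delta)$ and $B(y_i,\delta/2)$ bound an annulus of modulus at least $\log2/(2\pi D)$. So $Z_t$ is surrounded in $B(0,4)$ by $\lfloor k/n_1\rfloor$ disjoint such annuli, and Gr\"otzsch's inequality gives (iv).
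\end{proof}

By (i) we can fix $0<\kappa<1/20$ such that every chain satisfies
\begin{equation}\label{eq:kappa}
\diam Z_i\le\alpha^{2\kappa}\quad\text{whenever }n-i\ge N/50.
\end{equation}

\subsection{Linearization}

For a sequence $(y_i)$ write $\lambda_{i,l}=\prod_{j=i}^{l-1}(-2y_j)$ and $\Lambda_{i,l}=|\lambda_{i,l}|$. Consider the recursion
\begin{equation}\label{eq:rec}
v_{i+1}=-(2u_i+v_i)v_i+\chi_i\qquad(s<i<t)
\end{equation}
with complex parameters satisfying $|u_i-y_i|<\eta$ and $|\chi_i|<\eta$.

\begin{lem}\label{lem:lin}
Suppose that $\Lambda_{i,l}\ge\lambda_*>0$ for $s<i\le l\le t$. Given $r>0$, put
\[
\tau_0=\eta(t-s)^2\lambda_*^{-2},\qquad\tau=\tau_0+\sum_{s<i<t}\frac r{|y_i|\Lambda_{i,t}},
\]
and suppose that $\tau$ is below a small absolute constant. Then there are functions
\[
G_k=\lambda_{k+1,t}\,\chi_k\,(1+O(\tau_0))\qquad(s<k<t),
\]
where $G_k$ is holomorphic and depends only on $(u_i,\chi_i)_{i\le k}$, with the following property. For a solution of \eqref{eq:rec} put $G_s=\lambda_{s+1,t}v_{s+1}$ and $\Phi=\sum_{k=s}^{t-1}G_k$. If $|\Phi|\le r/2$, then $v_t=\Phi\,(1+O(\tau))$.
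\end{lem}

\begin{proof}
Given $|w|\le r$, solve \eqref{eq:rec} backwards from $w_t=w$, always taking the smaller root. Downward induction gives
\[
|w_i|\le\frac{2|w|}{\Lambda_{i,t}}+\sum_{l=i}^{t-1}\frac{2\eta}{\Lambda_{i,l+1}}.
\]
Indeed $w_i=(w_{i+1}-\chi_i)/(-2y_i)$ up to a factor $1+O((|w_i|+\eta)/|y_i|)$, and these errors sum to $O(\tau)$. They sum to $O(\tau_0)$ if $w=0$.

For $s<k\le t$ let $w^{(k)}$ be the backward solution that vanishes at time $k$. Put $G_k=\lambda_{s+1,t}\big(w^{(k)}_{s+1}-w^{(k+1)}_{s+1}\big)$. The difference of two solutions $w_i,w_i'$ is multiplied at step $i$ by $-(2u_i+w_i+w_i')$. This gives the estimate for $G_k$. It also shows that the holomorphic function $h(w)=\lambda_{s+1,t}\big(w_{s+1}-w^{(t)}_{s+1}\big)$ equals $w(1+O(\tau))$.

The sum telescopes to $\Phi=\lambda_{s+1,t}\big(v_{s+1}-w^{(t)}_{s+1}\big)$. If $|\Phi|\le r/2$, then by Rouch\'e's theorem $\Phi=h(w)$ for some $|w|<r$. So $v_{s+1}=w_{s+1}$, and hence $v_t=w$.
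\end{proof}

\section{Early returns of critical curves}\label{sec:early}

\begin{prop}\label{prop:early}
There is $\gamma>0$ such that for every $C_0$ and all sufficiently small $\alpha$,
\[
\big|\{x\in I_a:|f_{0,n}(0)|\le\alpha^\kappa\text{ for some }1\le n\le N^{C_0}\}\big|\le\exp(-N^\gamma).
\]
\end{prop}

Let $M=8\lceil N^{3\gamma}\rceil$, with $\gamma$ small. It is convenient to start the critical curve at time $s=\lceil\log N\rceil$. Let $Y_i(z)$ be the second coordinate of $F^{i-s}(X_s(z),0)$. Fix $s<n\le s+N^{C_0}$ and put
\[
E=\{z\in I_a:|Y_n(z)|\le\alpha^\kappa\}.
\]
Fix $x\in E$ such that $y_i=Y_i(x)$ satisfies $|y_i|>\alpha^\kappa$ for $s<i<n$. We shall prove:
\begin{equation}\label{eq:goal}
E\text{ has density at most }e^{-\sqrt M}\text{ in some interval }[x\pm\rho],\ \rho\le\delta.
\end{equation}
The proposition then follows from the covering principle, because $X_s$ maps $I_a$ onto itself with Lipschitz constant $N^C$. In this section $D_a\le C\log\log N$.

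\subsection{Expansion along the orbit}

For $s<i<l\le n$ we have
\begin{equation}\label{eq:der}
\Lambda_{i,l}\ge\alpha^{1/20},\qquad\text{and}\qquad|y_i|\Lambda_{i,l}\ge e^{-M}/4\quad\text{if }|y_l|\le e^{-M}.
\end{equation}
Indeed, the image of $B(y_l,\alpha^{1/20})$ after $\lceil N/50\rceil$ steps has diameter less than $\delta$. By \eqref{eq:kappa}, its pullbacks along the orbit avoid $0$ at all times after $s$, and the Schwarz lemma gives the first bound. Next suppose that the pullback of $B(y_l,e^{-M})$ contains $0$ at a time $i>s$. Then $|f_{i,l}(0)|\le2e^{-M}$, so $l-i>n_0$ by Lemma~\ref{lem:tube}(ii). By \eqref{eq:kappa} this gives $|y_i|\le\alpha^{2\kappa}$, which is false. Koebe's one-quarter theorem now gives the second bound.

Thus Lemma~\ref{lem:lin} applies with $t=n$, $\eta=\alpha^{3/4}$ and $r=e^{-2M}$. We have $\tau_0\le\sqrt\alpha$ and $\tau=o(1)$.

\begin{lem}\label{lem:time}
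There are $t_*\in[s+M,n)$ and $\beta_*\in[\alpha^{\kappa/2},\alpha^{\kappa/3}]$ such that
\[
\beta_*\le\alpha\Lambda_{t_*+1,n}\le4\beta_*,\qquad\alpha\Lambda_{l+1,n}<\beta_*\quad(t_*<l<n),
\]
and $|y_l|\ge e^{-M^2}$ for $t_*-M<l\le t_*$.
\end{lem}

\begin{proof}
Some $l\in[s,n)$ has $\alpha\Lambda_{l+1,n}\ge\alpha^{\kappa/3}$. Otherwise Lemma~\ref{lem:lin}, with $u_i=y_i$ and $\chi_i=-\alpha\varphi(x_i)$, would give $|Q_b^{n-s}(0)-y_n|\le Cn\alpha^{\kappa/3}$, contrary to \eqref{eq:CE}.

For $0\le j\le3\log N$ put $\beta_j=5^{-Mj}\alpha^{\kappa/3}$, and let $t_j$ be the last $l<n$ with $\alpha\Lambda_{l+1,n}\ge\beta_j$. Since $|2y_i|\le4$, we have $t_{j+1}\ge t_j+M$. Each pair $(t_j,\beta_j)$ with $j\ge1$ has the required properties, except possibly the last one.

Suppose that for every $j\ge1$ there is $r_j\in(t_j-M,t_j]$ with $|y_{r_j}|<e^{-M^2}$. For $M$ steps after time $r_j$ the orbit follows the critical orbit, and so stays at distance at least $cM^{-C}$ from $0$. Hence
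\[
\Lambda_{r_j+1,r_{j+1}+1}=\frac{\Lambda_{r_j+1,t_j+1}\,\Lambda_{t_j+1,t_{j+1}+1}}{\Lambda_{r_{j+1}+1,t_{j+1}+1}}\le M^{CM}.
\]
By \eqref{eq:der}, $|y_{r_{j+1}}|\le M^{CM}y_{r_j}^2\le|y_{r_j}|^{3/2}$. For the last $j$ this contradicts $|y_{r_j}|>\alpha^\kappa$.
\end{proof}

\subsection{Two criteria}

For a polynomial, let $\|\cdot\|$ be the largest modulus of a non-constant coefficient. A \emph{frame} is a sequence of real polynomials $u_l$, $s\le l\le n$, of degree at most $d/q$, such that $u_l(x_l)=y_l$, $\|u_l\|\le C\alpha$, and $u_s,u_n$ are constant. The \emph{trivial frame} is $u_l\equiv y_l$. Given a frame, put
\[
\chi_l=Q_b\circ u_l+\alpha\varphi-u_{l+1}\circ g.
\]
Then $\deg\chi_l\le d$, $\chi_l(x_l)=0$ and $\|\chi_l\|\le C\alpha$. The functions $v_l=Y_l-u_l(X_l)$ satisfy \eqref{eq:rec} with parameters $u_l(X_l)$ and $\chi_l(X_l)$, and $v_{s+1}=\chi_s(X_s)$. So Lemma~\ref{lem:lin} provides holomorphic functions
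\begin{equation}\label{eq:G}
G_l=\lambda_{l+1,n}\,\chi_l(X_l)\,(1+O(\sqrt\alpha))\quad\text{on }\{|X_l|<\alpha^{-1/(5d)}\}\qquad(s\le l<n),
\end{equation}
whose sum $\Phi$ satisfies
\begin{equation}\label{eq:Phi}
z\in E,\quad|\Phi(z)|\le e^{-2M}/2\quad\Longrightarrow\quad|\Phi(z)|\le3\alpha^\kappa.
\end{equation}

For $k=2^jk'$ with $k'$ odd, let $p_k(z)=(Q_a^j(z))^{k'}$. Then $\deg p_k=k$ and $p_k\circ g=p_{qk}$. Let $\varphi_k$ and $\chi_{l,k}$ be the coefficients of $\varphi$ and $\chi_l$ in the basis $1,p_1,p_2,\dots$. Up to a constant, the sum of the main terms in \eqref{eq:G} is $\sum_l\sum_{q\nmid k}c_{l,k}\,p_k(X_l)$, where
\[
c_{l,k}=\sum_{j\ge0}\lambda_{l-j+1,n}\,\chi_{l-j,q^jk}\qquad(q\nmid k).
\]
Terms with $l-j\notin[s,n)$ are omitted.

\begin{lem}\label{lem:crit}
Let a frame, a time $t\in[s,n)$ and a number $\beta\in[\alpha^{\kappa/2},\alpha^{\kappa/5}]$ satisfy $\Lambda_{l+1,n}\|\chi_l\|\le C\beta$ for all $l>t$. Then each of the following conditions implies \eqref{eq:goal}.
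\begin{enumerate}
\item[(A)] $\alpha\Lambda_{t+1,n}\ge\beta e^{cM}$ and $|\chi_{t,d}|\ge c\alpha$.
\item[(B)] $t\ge s+M$, and $\Lambda_{l+1,n}\|\chi_l\|\le\beta C^{t-l+1}$ for $l\le t$. Moreover, among any $C$ consecutive indices in $[t-\frac78M,t-\frac12M]$ there is an $l$ with $\max_k|c_{l,k}|\ge\beta e^{-2M^3}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof under \textup{(A)}]
Put $\beta'=\alpha\Lambda_{t+1,n}$ and $T=\sum_{l\le t}G_l/\beta'$. Let $A=\log N$, so that $j_0=j_0(A)\le C\log\log N$. Write $\Delta^{(k)}=\Delta_{t-kj_0}$ for $k=0,1,2$. By Lemma~\ref{lem:base}(ii), the terms of $T$ with $l\le t-3j_0$ sum to $P+O(1)$ on $\Delta^{(2)}$, where $P$ is a polynomial of degree $V\le CD_a$. By \eqref{eq:G},
\[
\sup_{\Delta^{(0)}}|T-P|\le C^{j_0},\qquad\sup_{\Delta^{(1)}}|T-P|\ge\sqrt N,\qquad\sup_{\Delta^{(2)}}|T-P|\le\exp(C^{j_0}).
\]
For the middle inequality, Lemma~\ref{lem:base}(iii) gives a point of $\Delta^{(1)}$ where $|X_t|=e^{A-1}$. There the term $l=t$ has modulus at least $ce^{dA}$, and the other terms of $T-P$ total at most $C^{j_0}e^{dA/2}$.

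It follows that $\sup_{\Delta^{(1)}}|T|\ge1$. Otherwise $|P|\le C^{j_0}$ on $\Delta^{(0)}$, so $|P|\le C^{j_0(V+1)}=N^{o(1)}$ on $\Delta^{(1)}$, contradicting the middle inequality.

The disc $\Delta^{(2)}$ contains the double of $\Delta^{(1)}$. So doubling the radius of $\Delta^{(1)}$ multiplies $\sup|T|$ by at most $\exp(C^{j_0})$. By the three circles theorem the same is true for all smaller concentric discs. Since $T(x)=0$, one of these discs, $B(x,\rho)$, has $\beta'\sup|T|=\beta e^{cM}$.

On $I_a$ we have $|\Phi-\beta'T|\le Cn\beta$. By \eqref{eq:Phi}, $\beta'|T|\le Cn\beta$ on $E\cap[x\pm\rho]$. Since $C^{j_0}\le(\log N)^C$, Lemma~\ref{lem:prop} gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof under \textup{(B)}]
\emph{Step 1: the steep case.} By Lemma~\ref{lem:base}(ii), $\sum_{l\le t-2M}G_l=P+O(\beta)$ on $\Delta_{t-M}$, where $\deg P\le CD_a$ and $P(x)=0$. So $|\Phi-P|\le n\beta C^M$ on $I_a\cap\Delta_{t-M}$. If $|P|$ exceeds $\beta e^{M^2}$ somewhere in $\Delta_{t-M}$, choose $\rho$ with $\sup_{B(x,\rho)}|P|=\beta e^{M^2}$. Then \eqref{eq:Phi} and Lemma~\ref{lem:prop} give \eqref{eq:goal}. We may therefore assume that $|P|\le\beta e^{M^2}$ on $\Delta_{t-M}$. By \eqref{eq:Phi}, $|\Phi|\le3\alpha^\kappa$ on $E\cap\Delta_{t-M}$.

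Put $i_0=t-\frac34M$, $i_1=t-\frac12M$, $I=[x\pm\rho_{i_0}]$ and $A=M^4$. Note that $j_0=j_0(A)\le C\log N$. Fix $i_0\le i<i_1$ and let $T=\sum_{l\le i}G_l/\beta$. Say that $z$ and $z'$ \emph{merge} if $X_{i+1}(z)=X_{i+1}(z')$ and $X_i(z)\ne X_i(z')$. For such points the main terms in \eqref{eq:G} with $l>i$ coincide. Hence
\begin{equation}\label{eq:merge}
|T(z)-T(z')|\le\alpha^{\kappa/3}\quad\text{if }z,z'\in E\cap I\text{ merge}.
\end{equation}

\emph{Step 2: separation near infinity.} Let $\sigma,\sigma':\Sigma_A\to\Delta_{t-M}$ be branches of $X_{i+1}$ with $X_i\circ\sigma\ne X_i\circ\sigma'$. Put $\Gamma=T\circ\sigma-T\circ\sigma'$. Then $|\Gamma|\le e^{CA}$, and we claim that
\begin{equation}\label{eq:far}
|\Gamma(\omega)|\ge1\quad\text{for some }\omega\in[A/4,A/2].
\end{equation}
By \eqref{eq:G} and Step 1,
\[
\Gamma=\sum_{t-2M<l\le i}\ \sum_{q\nmid k}\frac{c_{l,k}}\beta\big(p_k(X_l\circ\sigma)-p_k(X_l\circ\sigma')\big)+O(e^{M^2}).
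\]
Let $i-l$ be bounded, and let $j$ be minimal with $Q_a^j\circ X_l\circ\sigma=Q_a^j\circ X_l\circ\sigma'$. On $[A/4,A/2]$ both $X_l\circ\sigma$ and $X_l\circ\sigma'$ are large, and their images under $Q_a^{j-1}$ are opposite. So their ratio is close to a primitive $2^j$-th root of unity. Thus the difference in brackets vanishes identically if $2^j\mid k$, and otherwise its modulus is comparable to $\exp(\omega kq^{l-i-1})$. For $l<i$ the second alternative holds, since then $j>m$.

By (B), some term with $i-C\le l<i$ is at least $e^{cA}$ throughout $[A/4,A/2]$. The terms with $l<i-C'$ total at most $e^{cA/2}$ if $C'$ is large. Boundedly many terms remain, and their exponents $kq^{l-i-1}$ are distinct elements of a fixed finite set. So at some $\omega\in[A/4,A/2]$ the largest of them is at least twice the sum of the moduli of the others. This proves \eqref{eq:far}.

\emph{Step 3: merging is rare.} Let $\mathcal E_i$ be the set of values $X_{i+1}(z)$ of merging pairs $z,z'\in E\cap I$. We claim that $|\mathcal E_i|\le C^Me^{-\sqrt N}$.

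Cover $I_a$ by boundedly many discs $B(\zeta_0,\delta/2)$ with $\zeta_0\in I_a$. By Lemma~\ref{lem:base}(iii), the components of $X_{i+1}^{-1}(B(\zeta_0,\delta))$ that meet $I$ lie in $\Delta_{t-M}$, and so do the images of their branches. In particular there are at most $D_aq^M$ such components. For two of them, $\Omega$ and $\Omega'$, possibly equal, put
\[
\Pi(\zeta)=\prod e^{-CA}\big(T(z)-T(z')\big).
\]
The product is over all merging pairs $(z,z')\in\Omega\times\Omega'$ above a regular value $\zeta$. It has at most $D_a^2$ factors, each of modulus at most $1$. So $\Pi$ extends holomorphically to $B(\zeta_0,\delta)$.

By \eqref{eq:merge} it suffices to show that $\{|\Pi|\le\alpha^{\kappa/3}\}$ meets $[\zeta_0\pm\delta/2]$ in measure at most $e^{-\sqrt N}$. Suppose not. By Lemma~\ref{lem:prop}, $|\Pi|\le e^{-c\sqrt N}$ on $B(\zeta_0,\delta/2)$. Take a short segment of fixed length in $\Sigma_A$ centred at $\log(\zeta_0+\sqrt{-1}\,\delta/4)$. On a proportion $D_a^{-2}$ of it, one factor $e^{-CA}\Gamma$ is at most $\exp(-c\sqrt N/D_a^2)$. By Lemma~\ref{lem:prop} with $U=\Sigma_A$, this factor is at most $\exp(-\sqrt N/A^C)$ on $[A/4,A/2]$. For small $\gamma$ this contradicts \eqref{eq:far}.

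\emph{Step 4: conclusion.} The set $\mathcal E=\bigcup_{i_0\le i<i_1}g^{i_1-i-1}(\mathcal E_i)$ has measure at most $e^{-M}$. If $z,z'\in E\cap I$ and $X_{i_1}(z)=X_{i_1}(z')\notin\mathcal E$, then $X_{i_0}(z)=X_{i_0}(z')$. So each point outside $\mathcal E$ has at most $D_a$ preimages in $E\cap I$ under $X_{i_1}$.

Cover $E\cap I$, with multiplicity at most two, by intervals $I_z=[z\pm\varrho_{i_1}(z)/4]$ with $z\in E\cap I$. Lemma~\ref{lem:base}(iii) and (i) give $\rho_{i_0}(z)\le C^{j_0}|I|$, and then $|I_z|\le\theta|I|$ with $\theta=e^{-cM/D_a}$. The sets $K_z=X_{i_1}(E\cap I\cap I_z)\setminus\mathcal E$ satisfy $\sum|K_z|\le8D_a$. So the intervals with $|K_z|>\sqrt\theta$ have total length at most $8D_a\sqrt\theta\,|I|$. In each of the others, $E\cap I$ has density at most $C(\sqrt\theta+e^{-M})^{c/D_a}$ by Lemma~\ref{lem:deg}(ii). This proves \eqref{eq:goal}.
\end{proof}

\subsection{Choice of the frame}

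\begin{proof}[Proof of Proposition~\ref{prop:early}]
Let $k_0=\lfloor\log_qd\rfloor$. For $q\nmid k$ define
\[
\Psi_k(y)=\sum_{j=0}^{k_0}\varphi_{q^jk}\,(Q_b^j)'\big(Q_b^{k_0-j+1}(y)\big).
\]
The non-zero summands have distinct degrees, so the $\Psi_k$ are not all zero. Let $\mathcal Z$ be the finite set of their common zeros in $\hI_b$, and let $\mathcal O$ be the union of the cycles of $Q_b$ contained in $\mathcal Z$. (Both sets are empty if $d$ is odd.) For the trivial frame,
\begin{equation}\label{eq:c}
c_{l,k}=\alpha\lambda_{l+1,n}\big(\Psi_k(y_{l-k_0})+O(\alpha)\big).
\end{equation}
All cycles are repelling. So we can fix small intervals $U_o\ni o$, $o\in\mathcal O$, such that the branch of $Q_b^{-1}$ taking $Q_b(o)$ to $o$ maps $\overline{U_{Q_b(o)}}$ into $U_o$. Let $\mathcal U$ be their union. We may assume that $\overline{\mathcal U}$ contains neither $0$ nor $b$ and is disjoint from $-\mathcal U$. Take $t_*$ and $\beta_*$ from Lemma~\ref{lem:time}.

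\emph{Case 1: $y_l\notin\mathcal U$ for some $l\in[t_*-\frac14M,t_*]$.} Among any $\#\mathcal Z+1$ consecutive indices in $[t_*-M,t_*-\frac12M]$, one has $\dist(y_l,\mathcal Z)\ge10^{-M}$. Otherwise the nearest points of $\mathcal Z$ would form an orbit segment with a repetition, and $y_l$ would stay in $\mathcal U$ from then until time $t_*$. At such an index $\max_k|\Psi_k(y_l)|\ge C^{-M}$. Also $\alpha\Lambda_{l+1,n}\ge\beta_*e^{-M^3}$ on $[t_*-M,t_*]$. By \eqref{eq:c}, condition (B) holds for the trivial frame and $(t_*,\beta_*)$.

\emph{Case 2: $y_l\in\mathcal U$ for all $l\in[t_*-\frac14M,t_*]$.} Let $[t_1+2,t_*]$ be the maximal time interval ending at $t_*$ on which $y_l\in\mathcal U$. Then $t_1\ge s$. There is a periodic orbit $(o_l)$ in $\mathcal O$ such that $y_l\in U_{o_l}$ on this interval and $-y_{t_1+1}\in U_{o_{t_1+1}}$.

We first find an almost invariant family of graphs near $(o_l)$. Let $\mathcal L$ be the linear operator with $\mathcal L1=1$, $\mathcal Lp_{qk}=p_k$, and $\mathcal Lp_k=0$ for $q\nmid k$. The map $u\mapsto\mathcal L(Q_b\circ u+\alpha\varphi)$ preserves the polynomials of degree at most $d/q$. At $\alpha=0$ it has the cycle $(o_l)$, whose eigenvalues are the multiplier under $Q_b$ and $0$. By the implicit function theorem this cycle continues analytically to a cycle $u_l^*=o_l+O(\alpha)$. The polynomials
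\[
\psi_l=Q_b\circ u_l^*+\alpha\varphi-u_{l+1}^*\circ g
\]
lie in the span of the $p_k$ with $q\nmid k$. Differentiating at $\alpha=0$ shows that their coefficients are $\alpha\Psi_k(o_{l-k_0})+O(\alpha^2)=O(\alpha^2)$. So there is $2\le h\le\infty$ such that $\psi_l=\alpha^h(\psi_l^0+O(\alpha))$, where the periodic sequence $\psi^0_l$ is not identically zero. Here $h=\infty$ means that all $\psi_l$ vanish, and $\alpha^\infty=0$. It also follows that the $p_d$-coefficient of $u_l^*\circ g$ is $\alpha\varphi_d+O(\alpha^2)$.

Define a frame by $u_l=u_l^*+e_l$ for $t_1+2\le l\le t_*$, by $u_l=-(u_l^*+e_l)$ for $l=t_1+1$, and by $u_l\equiv y_l$ otherwise. The constants $e_l$ are determined by $u_l(x_l)=y_l$. Because of the change of sign,
\begin{equation}\label{eq:top}
\chi_{t_1,d}=2\alpha\varphi_d+O(\alpha^2).
\end{equation}
For $t_1<l<t_*$ we have $\chi_l=\psi_l-2e_lu_l^*+\mathrm{const}$, and
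\[
e_{l+1}=-(2u_l^*(x_l)+e_l)e_l+\psi_l(x_l).
\]
Since the cycle is repelling, $|e_l|\le Ce^{-c(t_*-l)}+C\alpha^h$. So products of the factors $|2u_l^*(x_l)+e_l|$ are comparable to the products of the $|2y_l|$, and $|e_l|\le C/\Lambda_{l,t_*}+C\alpha^h$. Hence
\begin{equation}\label{eq:err}
\Lambda_{l+1,n}\|\chi_l-\psi_l\|\le C\beta_*+C\alpha^{h+1}\Lambda_{l+1,n}\qquad(t_1<l<t_*).
\end{equation}
For $l\ge t_*$ we have $\Lambda_{l+1,n}\|\chi_l\|\le C\beta_*$. On $[t_1,t_*]$ the numbers $\Lambda_{l+1,n}$ decay exponentially, so $\beta'=\alpha\Lambda_{t_1+1,n}\ge\beta_*e^{cM}$.

If $\alpha^{h-1}\beta'\le\beta_*\alpha^{-\kappa/10}$, then \eqref{eq:top} and \eqref{eq:err} show that Lemma~\ref{lem:crit}(A) applies, with $t=t_1$ and $\beta=\beta_*+\alpha^{h-1}\beta'$.

Otherwise $h<\infty$. Put $\beta=\beta_*\alpha^{-\kappa/20}$, and let $t$ be the last index in $[t_1,t_*]$ with $\alpha^h\Lambda_{t+1,n}\ge\beta$. Then $t-t_1\ge cN$. The upper bounds required in Lemma~\ref{lem:crit}(B) follow from \eqref{eq:err} for $l>t_1$, and from $\alpha^{1-h}\le C^{t-l}$ for $l\le t_1$. For $t-M\le l\le t$, \eqref{eq:err} gives $c_{l,k}=\alpha^h\lambda_{l+1,n}(\psi_{l,k}^0+o(1))$. So $\max_k|c_{l,k}|\ge c\beta$ at least once in each period, and (B) holds.
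\end{proof}

\section{Non-flatness of critical curves}\label{sec:flat}

Let $\epsilon\in(0,1/100)$ be a small constant and $C_0\ge1/\epsilon$ a large one. They are fixed in this section and in the next one, respectively. For an integer $L>N^{C_0}$ put
\[
D=D(L)=\lceil L^\epsilon\rceil\ge N,\qquad\varepsilon_L=\exp(-L^{1/4}).
\]
Fix $C_*$ such that a sequence in $[1,J]$ that grows by a factor $1+c_2$ at each step has at most $C_*\log(J+1)$ terms.

\begin{defn}
A time interval is \emph{$L$-regular} for $x$ if every pullback within it has at most $\log_2D$ folds, and every tube of length $J$ within it has at most $\log_2D+C_*\log(J+1)$ folds.
\end{defn}

\begin{prop}\label{prop:flat}
If $\epsilon$ is small enough, then for each $L>N^{C_0}$ there is a union $U_L\subset I_a$ of at most $C^L$ intervals, with $|U_L|\le CLe^{-D}$, such that the following holds. If $x\in I_a\setminus U_L$, $1\le n\le L$, and $[0,n]$ is $L$-regular for $x$, then $|f_{0,n}(0)|>\varepsilon_L$.
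\end{prop}

Now let $Y_i(z)$ be the second coordinate of $F^i(z,0)$. Consider the sets
\[
E=\{z\in I_a:|Y_i(z)|\le\varepsilon\},\qquad1\le i\le L,\quad\varepsilon\in\{e^{-D^4},\varepsilon_L\}.
\]
Let $U_L$ be the union of those components of the sets $E$ that lie in an interval of length at most $1$ in which $E$ has density at most $e^{-D}$. The bounds on $U_L$ follow from $\deg Y_i\le C^L$ and the covering principle. An interval centred at $x\in E$ in which $E$ has density less than $1/2$ contains the component of $x$. Therefore
\begin{equation}\label{eq:dense}
\text{if }x\in E\setminus U_L,\text{ then }E\text{ has density }>e^{-D}\text{ in every }[x\pm\rho],\ \rho\le\delta.
\end{equation}

Fix $x$ and $n$ as in the proposition, and put $y_i=Y_i(x)$. Let
\[
J_1=D^7,\qquad J_2=D^8,\qquad J_3=D^{11},
\]
and let $\delta_1>0$ be a constant much smaller than $\delta^2$. The constants $C$ below do not depend on $\epsilon$.

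\subsection{Deep returns}

Call a time $i\le n$ \emph{deep} if $|y_i|\le e^{-D^4}$, and \emph{tame} if $|Y_i|\le\delta_1$ on $\Delta_{i+J_2}$. Time $0$ is both deep and tame.

\begin{lem}\label{lem:approx}
Let $0\le t\le n$, and suppose that all deep times before $t$ are tame. Then there are a holomorphic function $\Phi$ on $\Delta_{t+J_2}$ and a polynomial $P$ of degree at most $D$, both vanishing at $x$, such that:
\begin{enumerate}
\item[(i)] $Y_t-y_t=\Phi\,(1+O(e^{-D^5}))$ wherever $|\Phi|\le e^{-6D^5}$;
\item[(ii)] $|\Phi-P|\le e^{-10j}$ on $\Delta_{t+J_2+j}$ for $J_1\le j\le J_3$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t=0$ take $\Phi=P=0$. Otherwise let $s<t$ be the last deep time. By regularity and Lemma~\ref{lem:deg}(i), the pullbacks of $B(y_l,e^{-2D^5})$ along the orbit have diameter less than $e^{-D^4}$. So they avoid $0$ at all times in $(s,t)$, and the Schwarz lemma gives $\Lambda_{i,l}\ge e^{-2D^5}$ for $s<i\le l\le t$.

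Apply Lemma~\ref{lem:lin} with $u_i=y_i$, $\chi_i=\alpha(\varphi(X_i)-\varphi(x_i))$, $\eta=e^{-c_1J_2}$ and $r=e^{-5D^5}$. This gives (i). Each $G_k$ is holomorphic on $\Delta_{k+J_2}$ and is bounded there by $4^{t-k}$. For $k=s$ this uses that $s$ is tame. Now (ii) follows from Lemma~\ref{lem:base}(ii).
\end{proof}

\begin{lem}\label{lem:tame}
Every deep time is tame.
\end{lem}

\begin{proof}
Let $i\ge1$ be deep, and assume that all earlier deep times are tame. Put $t=\max(i-J_1,0)$ and $H=f_{t,i}$. Let $\varrho$ be the inner radius at $y_t$ for $H$ and $r=\delta_1/2$. By the Lipschitz bound and Lemma~\ref{lem:tube}(iv),
\[
c\,10^{-J_1}\le\varrho,\qquad\text{and}\qquad\varrho\le Ce^{-cD^6}\ \text{ if }t>0.
\]
Take $P$ from Lemma~\ref{lem:approx}. At every point of $\Delta_{i+J_2}$ where $|P|\le\varrho/8$ we have
\[
|Y_t-y_t-P|\le e^{-D^4}\varrho,\qquad|Y_i-H(Y_t)|\le10^{J_1}e^{-c_1J_2}\le e^{-D^4}.
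\]
So if $|P|\le\varrho/8$ on all of $\Delta_{i+J_2}$, then $i$ is tame.

Otherwise choose $\rho$ with $\sup_{B(x,\rho)}|P|=\varrho/8$. Let $z\in[x\pm\rho]$ satisfy $|Y_i(z)|\le e^{-D^4}$. Then $Y_t(z)$ belongs to $\{y\in[y_t\pm\varrho/4]:|H(y)|\le2e^{-D^4}\}$. This set consists of at most $CD$ intervals, each of length at most $C\varrho e^{-cD^3}$ by Lemma~\ref{lem:deg}(ii). So $P(z)$ is within $C\varrho e^{-cD^3}$ of one of $CD$ numbers $w$. For each of them $\sup_{B(x,\rho)}|P-w|\ge\varrho/16$, since $P(x)=0$. By Lemma~\ref{lem:prop}, the points $z$ have density at most $CDe^{-cD^2}$ in $[x\pm\rho]$. This contradicts \eqref{eq:dense}.
\end{proof}

\subsection{Propagation of smallness}

Suppose, for a contradiction, that $|y_n|\le\varepsilon_L$. Then $n$ is deep, hence tame. Also $n>n_0$ by Lemma~\ref{lem:tube}(ii). Let $j_0=j_0(2N)$, computed with $D_a(n)$, and put
\[
n'=n-1-j_0>0,\qquad t=\max(n-J_3,0),\qquad p=b+\alpha\varphi\circ X_{n-1}.
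\]
Note that $j_0\le C\log D$ and $Y_n=p-Y_{n-1}^2$. We first show that
\begin{equation}\label{eq:bdd}
|Y_t|\le3\quad\text{on }\Delta_{n'}.
\end{equation}
This is clear if $t=0$. Otherwise, the sets $Y_i(\Delta_{n+J_2})$, $t\le i\le n$, form a tube because $n$ is tame. By Lemma~\ref{lem:tube}(iv), $|Y_t-y_t|\le e^{-cD^{10}}$ on $\Delta_{n+J_2}$. By Lemma~\ref{lem:approx} and connectedness, $|\Phi|$ and $|P|$ are at most $3e^{-cD^{10}}$ there. Since $\deg P\le D$ and $\rho_{n'}\le C^{J_2}\rho_{n+J_2}$, we get $|P|\le C^{D^9}e^{-cD^{10}}$ on $\Delta_{n'}$. As $n'\ge t+J_2+J_1$, a second application of Lemma~\ref{lem:approx} gives \eqref{eq:bdd}.

\begin{lem}\label{lem:res}
Let $\sigma:U\to\Delta_{n'}$ be holomorphic on a domain $U$, with $|p\circ\sigma|\le5$ and $\diam p(\sigma(U))\le\delta_1$. Suppose that $|Y_n\circ\sigma|\le\delta_1$ on a non-empty connected set $V\subset U$. Then there is a holomorphic function $R$ on $U$ with $|R|\le1$ such that
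\[
|R|\le|Y_n\circ\sigma|/\delta_1\ \text{ on }V,\qquad\min(1,|Y_n\circ\sigma|)\le C^{J_3}|R|^{1/D^C}\ \text{ on }U.
\]
\end{lem}

\begin{proof}
Let $f^\omega_{t,i}$ denote the fibre maps over the complex base point $\sigma(\omega)$. Let $\mathcal W$ be the component of
\[
\{(\omega,y)\in U\times\C:|f^\omega_{t,n}(y)|<2\delta_1\}
\]
that contains the graph of $Y_t\circ\sigma$ over $V$. The map $(\omega,y)\mapsto(\omega,f^\omega_{t,n}(y))$ is proper from $\mathcal W$ onto $U\times B(0,2\delta_1)$. We bound its degree.

Put $Z_i=\{f^\omega_{t,i}(y):(\omega,y)\in\mathcal W\}$. These sets are connected, and $\diam Z_{n-1}\le C\sqrt{\delta_1}\le\delta$. On $\sigma(U)$ we have $|X_{n-1}|\le C\alpha^{-1/d}$, so $|\alpha\varphi(X_i)|\le C\sqrt\alpha$ for $i\le n-2$. Thus $(Z_i)_{t\le i\le n-1}$ is a chain. By Lemmas~\ref{lem:tube}(i) and~\ref{lem:base}(i), $(Z_i)_{t\le i\le n'}$ is a tube. The step from time $i$ to time $i+1$ is injective unless $i$ is a fold. By regularity, the degree is at most $2^{j_0+1}D(J_3+1)^{C_*}\le D^C$.

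Let $\tilde R(\omega,w)$ be the product of $(Y_t(\sigma(\omega))-y)/8$ over the preimages $(\omega,y)\in\mathcal W$ of $(\omega,w)$, counted with multiplicity. It is holomorphic, and $|\tilde R|\le1$ by \eqref{eq:bdd}. Put $R=\tilde R(\cdot,0)$. For $\omega\in V$ the function $\tilde R(\omega,\cdot)$ vanishes at $Y_n(\sigma(\omega))$, so the Schwarz lemma gives the first inequality. For any $\omega\in U$, the point $Y_t(\sigma(\omega))$ is within $8|R(\omega)|^{1/D^C}$ of a zero of $f^\omega_{t,n}$ whose orbit stays in $B(0,4)$. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Call a quantity \emph{negligible} if its modulus is at most $\exp(-L^{1/4}/D^C)$. We apply Lemma~\ref{lem:res}, and then Lemma~\ref{lem:prop} to $R$, a bounded number of times. So if $\epsilon$ is small, the factor $C^{J_3}$ is absorbed each time.

First take $U=\Delta_{n-1}$, $\sigma=\mathrm{id}$ and $V=\Delta_{n+J_2}$. By \eqref{eq:dense}, $|Y_n|\le\varepsilon_L$ on a subset of $V\cap\R$ of length at least $C^{-J_2}\rho_{n-1}$. Hence $Y_n$ is negligible on $B(x,\rho_{n-1}/2)$.

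By Lemmas~\ref{lem:deg}(i) and~\ref{lem:base}(i), this disc contains the component at $x$ of $X_{n-1}^{-1}(B(x_{n-1},r))$, where $r=C^{-D_a}$. Choose an inverse branch of $X_{n-1}$ that maps the upper half of $B(x_{n-1},r)$ into this component. By Lemma~\ref{lem:base}(iii) it gives a branch $\sigma:\Sigma_{2N}\to\Delta_{n'}$. Define $A=N/d+O(1)$ by $\alpha|\varphi_d|e^{dA}=\delta_1/4$. Take $U=\Sigma_A$, and let $V$ be the logarithm of that half-disc. The set $V$ contains a hyperbolic disc of definite radius, at hyperbolic distance at most $C(D_a+\log A)\le C\log D$ from $A-2$. Hence $Y_n\circ\sigma$ is negligible on $B(A-2,1)$.

For $\omega-A$ bounded we have
\[
p(\sigma(\omega))=b\pm\tfrac14\delta_1e^{d(\omega-A)}+o(1).
\]
So $p\circ\sigma$ has a simple zero $\omega_*$ with $|\omega_*-A|\le C$. Join $A-2$ to $\omega_*$ by a segment. On discs of a small fixed radius centred on this segment, $p\circ\sigma$ satisfies the hypotheses of Lemma~\ref{lem:res}. After boundedly many such discs we find that $Y_n\circ\sigma$ is negligible on a closed disc of small fixed radius around $\omega_*$. On its boundary $|p\circ\sigma|\ge c$. By Rouch\'e's theorem,
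\[
(Y_{n-1}\circ\sigma)^2=p\circ\sigma-Y_n\circ\sigma
\]
has exactly one zero in this disc, counted with multiplicity. This is impossible for a square.
\end{proof}

\section{Critical return}\label{sec:return}

\begin{prop}\label{prop:reg}
If $C_0$ is large and $\alpha$ is small, then for every $L>N^{C_0}$,
\[
\mu\{x:[0,L]\text{ is not $L$-regular for }x\}\le L^{-18}.
\]
\end{prop}

For $n_0\le L\le N^{C_0}$ put $\varepsilon_L=\alpha^\kappa$, and let $U_L$ be the set of $x\in I_a$ with $|f_{0,n}(0)|\le\alpha^\kappa$ for some $1\le n\le L$. By Propositions~\ref{prop:early} and~\ref{prop:flat} there is $\gamma'\in(0,1)$, independent of $\alpha$, such that for all $L\ge n_0$
\begin{equation}\label{eq:UL}
U_L\text{ is a union of at most }C^L\text{ intervals, and }|U_L|\le\exp(-L^{2\gamma'}).
\end{equation}

Call a time interval $J$ of length $|J|\ge n_0$ \emph{bad} for $x$ if $x_s\in U_{|J|}$ for some $s\in J$. Consider a family of intervals $J_1,\dots,J_k$ with disjoint interiors and left endpoints $s_1<\dots<s_k$. Its \emph{score} is
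\[
10\sum_{j=1}^k\log|J_j|-\sum_{j=1}^{k-1}\log(s_{j+1}-s_j).
\]
Let $S(I)$ be the largest score of a family of bad subintervals of $I$, the empty family having score $0$.

\begin{lem}\label{lem:score}
Let $|I|=L\ge n_0$ and $S(I)<10\log L$. Then:
\begin{enumerate}
\item[(i)] if $L>N^{C_0}$, then $I$ is $L$-regular;
\item[(ii)] $|f_{s,t}(0)|>\varepsilon_L$ for all $s<t$ in $I$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $L$. The interval $I$ itself is not bad. So (ii) holds by definition if $L\le N^{C_0}$, and otherwise it follows from (i) and Proposition~\ref{prop:flat}, applied to $x_s$. It remains to prove (i).

Consider a tube or pullback of length $J$ within $I$, ending at time $n$. Ignore a possible fold at the left endpoint of $I$. For a fold $t$ let $t'<t$ be the nearest earlier fold. Call $t$ \emph{linked} if $t'$ exists and Lemma~\ref{lem:tube}(iii) applies to the pair $t',t$. A pullback has at most one fold that is not linked. A tube has at most $C_*\log(J+1)$ such folds. So it suffices to bound the number of linked folds by $\log_2D-2$.

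Let $t$ be linked. If $C\le n-t<n_0$, then Lemma~\ref{lem:tube}(i)--(iii) give $t-t'\ge n-t$. So at most $C\log N$ linked folds have $n-t<n_0$. If $n-t\ge n_0$, then \eqref{eq:kappa} gives
\begin{equation}\label{eq:link}
|f_{t',t}(0)|\le\alpha^\kappa,\qquad\text{and hence}\qquad t-t'>n_0.
\end{equation}

Put $u_0=n$. Given $u_k$, let $t$ be the largest linked fold with
\[
\ell:=u_k-t\ge n_0\quad\text{and}\quad t-t'\le\ell^2.
\]
Put $u_{k+1}=t'$ and $I_k=[u_{k+1},u_k]$. Stop when there is no such $t$.

\begin{clm}
$S(I_k)\ge10\log|I_k|$.
\end{clm}

Suppose not. Since $n_0\le|I_k|<L$, the induction hypothesis applies to $I_k$. If $|I_k|\le N^{C_0}$, then \eqref{eq:link} contradicts (ii). Otherwise, since $|I_k|\le2\ell^2$, (i) shows that pullbacks within $I_k$ have degree at most $\ell^{1/10}$. By Lemma~\ref{lem:tube}(iii) and (iv),
\[
|f_{t',t}(0)|\le C\exp(-c\ell^{9/10})\le\varepsilon_{|I_k|}.
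\]
This again contradicts (ii), and the claim is proved.

Join the maximizing families of the adjacent intervals $I_k$. The junction between $I_k$ and $I_{k+1}$ costs at most $\log|I_k|+\log|I_{k+1}|$. Therefore
\[
8\sum_k\log|I_k|\le S(I)<10\log L.
\]

Now count the linked folds with $n-t\ge n_0$. By \eqref{eq:link}, at most one of them has $0\le u_k-t<n_0$. Each further one that is passed over in the search for $u_{k+1}$ at least squares the distance to $u_k$. So $I_k$ contains at most $C\log\log|I_k|$ of them, and at most $C\log\log L$ lie before the last $u_k$. Since $|I_k|\ge n_0$, the total number of linked folds is at most
\[
C\log N+o(1)\log L\le\big(C/C_0+o(1)\big)\log L,
\]
where $o(1)\to0$ as $\alpha\to0$. We fix $C_0$ so large that this is at most $\epsilon\log_2L-2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Fix a family $J_1,\dots,J_k$ of intervals of length at least $n_0$ with disjoint interiors. Let $k_i$ be the number of them with length in $[2^i,2^{i+1})$. Apply Lemma~\ref{lem:indep} to every $\lceil C_2\rceil$-th interval in this class, taking for $U$ the union of the corresponding sets $U_{|J|}$. By \eqref{eq:UL}, the measure of the set where all the $J_j$ are bad is at most $\exp(-c'k_i2^{\gamma'i})$, with $c'>0$ independent of $\alpha$. This holds for each $i\ge\log_2n_0-1$. Taking a geometric mean with weights $i^{-2}$, we find that this measure is at most
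\[
\exp\Big(-\sum_ic'k_i2^{\gamma'i}i^{-2}\Big)\le\prod_j|J_j|^{-30}.
\]
Multiply by $e^{2\cdot\text{score}}$ and sum over all non-empty families in $[0,L]$. The result is at most
\[
L\sum_{k\ge1}\Big(\sum_{j\ge n_0}j^{-10}\sum_{j\ge1}j^{-2}\Big)^k\le L.
\]
So $\mu\{S([0,L])\ge10\log L\}\le L^{-19}$, and Lemma~\ref{lem:score} completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix a small $\alpha$. Let $\nu_0$ be the product of $\mu$ with normalized Lebesgue measure on $\hI_b$, and let $\nu_n=F^n_*\nu_0$. Write $(x_n,y_n)=F^n(x,y)$. Let $w_n(L)$ be the $\nu_0$-measure of the set of points for which the pullback of $B(y_n,\delta)$ along the orbit has a fold in $[0,n-L)$. Below, $L>N^{C_0}$.

\subsection{Existence of a.c.i.p.}

By Proposition~\ref{prop:reg} and the invariance of $\mu$, this pullback has degree at most $D(L)$ outside a set of measure $L^{-18}+w_n(L)$. Apply Lemma~\ref{lem:deg}(ii) and the covering principle in each fibre, and then Jensen's inequality. For every Borel set $A$ we obtain
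\begin{equation}\label{eq:A}
\nu_n(A)\le L^{-18}+w_n(L)+C\nu_0(A)^{c/D(L)}.
\end{equation}

Put $\pi_n(r)=\nu_n\{|y|\le e^{-r}\}$. If $j>N^{C_0}$, the time $n-j$ is a fold, and $[n-j,n]$ is $j$-regular, then $|y_{n-j}|\le e^{-\sqrt j}$ by Lemma~\ref{lem:tube}(iv). Thus
\begin{equation}\label{eq:w}
w_n(L)\le\sum_{L<j\le n}\big(j^{-18}+\pi_{n-j}(\sqrt j)\big).
\end{equation}
Take $L=\lceil r^{10}\rceil$ with $r$ large. Then \eqref{eq:A} and \eqref{eq:w} give
\[
\pi_n(r)\le r^{-5}+\sum_{L<j\le n}\pi_{n-j}(\sqrt j).
\]
By induction on $n$, there is $r_0$ such that $\pi_n(r)\le r^{-4}$ for all $n$ and all $r\ge r_0$. Hence $w_n(L)\le C/L$ for large $L$, uniformly in $n$.

By \eqref{eq:A}, the densities $d\nu_n/d\nu_0$ are uniformly integrable. So a subsequence of their Ces\`aro averages converges weakly in $L^1(\nu_0)$. The limit defines an a.c.i.p. $\nu$ which projects to $\mu$. The bounds on $\pi_n$ and $w_n$ remain true with $\nu$ in place of $\nu_0$. In particular $\log|y|\in L^1(\nu)$.

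If $F(A)\subset A$, then $\nu_n(A)\ge\nu_0(A)$. Almost every base orbit enters the support of $\mu$, where $\mu$ is equivalent to Lebesgue measure. Therefore
\begin{equation}\label{eq:inv}
\nu(A)>0\quad\text{for every forward invariant set $A$ of positive Lebesgue measure.}
\end{equation}

\subsection{Finiteness and uniqueness of a.c.i.p.}

Take a repelling periodic point of $Q_b$, of period $k$, in the interior of the support of the a.c.i.p. of $Q_b$. Let $J_0$ be a small interval around it. Every subinterval of $\hI_b$ has an iterate under $Q_b$ that contains $\overline{J_0}$ in its interior. By compactness, the following hold for small $\alpha$ and all $x$. We have $f_{0,k}(J_0)\supset J_0$, and every subinterval of $\hI_b$ of length $\delta$ has an image under some $f_{0,j}$ that contains $J_0$.

Let $A=F^{-1}(A)$ with $\nu(A)>0$. Let $A_x$ be its fibre over $x$, and put
\[
K_A=\{x:A_x\supset J_0\bmod0\}.
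\]
We claim that $\mu(K_A)>0$. Choose $L$ with $L^{-18}+C/L<\nu(A)/4$, and let $\eta>0$. Let $\varrho$ be the inner radius at $y$ of the pullback of $B(y_n,\delta)$. By Proposition~\ref{prop:reg} and Lemma~\ref{lem:tube}(iv), $\varrho\to0$ almost surely as $n\to\infty$. So for large $n$, on a set of $\nu$-measure at least $\nu(A)/2$, the pullback has degree at most $D(L)$ and $A_x$ has density at least $1-\eta$ in $[y\pm\varrho/4]$.

On this interval $|f_{0,n}'|\le C/\varrho$. By Lemma~\ref{lem:deg}(ii), its image has length at least some $\ell_0=\ell_0(L)>0$. Since $\mu$ is invariant, there is a set of $x$ of measure at least $\nu(A)/2$ for which $A_x$ fills some interval of length $\ell_0$ up to measure $C\eta$. Letting $\eta\to0$, we find a set of $x$ of positive measure for which $A_x$ contains an interval mod $0$. By Proposition~\ref{prop:reg} and Lemma~\ref{lem:tube}(iv) again, this interval almost surely has an image longer than $\delta$. A later image contains $J_0$, which proves the claim.

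We have $g^k(K_A)\subset K_A$, and $\mu$ is ergodic for $Q_a$. Hence $\mu(K_A)\ge1/(mk)$. If $Q_a$ is topologically exact, then $\mu$ is mixing and $\mu(K_A)=1$. Disjoint sets $A$ have disjoint sets $K_A$. So $\nu$ has at most $mk$ ergodic components, and only one in the exact case. By \eqref{eq:inv} their basins cover almost all of $I_a\times\hI_b$. In particular every a.c.i.p. is a convex combination of them.

\subsection{Positive Lyapunov exponents}

Let $\nu'$ be an ergodic component of $\nu$, and pass to its natural extension. By the bound on $w_n$, the infinite pullback of $B(y_0,\delta)$ along the backward orbit almost surely has finitely many folds. The orbit avoids $y=0$, so some smaller disc around $y_0$ has a univalent pullback. By Proposition~\ref{prop:reg}, the Borel-Cantelli lemma and Lemma~\ref{lem:tube}(iv), the diameters of this pullback tend to $0$. The Schwarz lemma now gives
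\[
\sum_{i=1}^j\log|2y_{-i}|\longrightarrow+\infty\quad\text{almost surely}.
\]
An integrable function whose Birkhoff sums tend to $+\infty$ almost surely has positive mean \cite{K}. So $\int\log|2y|\,d\nu'>0$.

The matrix $DF$ is triangular. Hence the Lyapunov exponents of $\nu'$ are $\int\log|2y|\,d\nu'$ and $\int\log|g'|\,d\nu'$. The latter is $m$ times the exponent of $\mu$, so both are positive. The set of points that fail to have two positive exponents is forward invariant modulo a Lebesgue null set, and it is $\nu$-null. By \eqref{eq:inv} it is Lebesgue null. This completes the proof of the Main Theorem. \qed

\end{document}
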